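\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remarks}
\newtheorem{exam}[thm]{Example}
\newtheorem{cons}[thm]{Construction}

\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Limits of Nilpotent Operators in AF C$^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will determine the norm closure of the nilpotent operators in every AF C$^*$-algebra, simple or not. An operator lies in this closure exactly when, in every quotient, its spectrum is connected and contains zero and the Fuglede--Kadison determinants of its Schur complements satisfy an inequality of Jensen type. These inequalities are necessary in every C$^*$-algebra, and they detect obstructions carried by unbounded traces. For normal operators the criterion will be rewritten in terms of spectral measures.
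\end{abstract}

\maketitle

\section{Introduction}

Problem 7 of \cite{Hal} led to the question of which Hilbert space operators are norm limits of nilpotent operators. Herrero settled the normal case in \cite{He2}, and Apostol, Foia\c{s} and Voiculescu found the general answer.

\begin{thm}[\cite{AFV}]
An operator $T$ on a separable, infinite dimensional Hilbert space is a norm limit of nilpotent operators if and only if its spectrum and essential spectrum are connected and contain zero, and $zI-T$ has index zero whenever it is semi-Fredholm.
\end{thm}

Skoufranis raised the same question for operator algebras in \cite{Sk1,Sk2}. He answered it for normal operators in von Neumann algebras of types I and III with separable predual, and in unital, simple, purely infinite C$^*$-algebras. For AF C$^*$-algebras he obtained examples that point in opposite directions.

\begin{thm}[Section 3 of \cite{Sk2}; part (2) is due to Marcoux]
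\label{known}
\leavevmode
\begin{enumerate}
\item In a UHF C$^*$-algebra, no non-zero self-adjoint operator is a limit of nilpotent operators.
\item Every infinite dimensional UHF C$^*$-algebra contains a normal limit of nilpotent operators whose spectrum is the closed unit disk.
\item Some AF C$^*$-algebra contains a non-zero positive limit of nilpotent operators.
\end{enumerate}
\end{thm}

Later Shulman \cite{Sh} proved that a C$^*$-algebra contains a limit of nilpotent operators with non-zero spectral radius exactly when it is not of type I. Traces are known to obstruct approximation by nilpotent operators (see \cite{He3} and \cite{Sk1}), but to our knowledge no complete list of obstructions for AF C$^*$-algebras has been published. In this paper we will give one, valid for all operators in all AF C$^*$-algebras.

Let $\fB$ be a unital C$^*$-algebra, let $T\in\fB$, and let $P\in\fB$ be a non-zero projection. Write $P^\perp=I-P$, and let $\sigma_P(T)$ be the spectrum of $P^\perp TP^\perp$ in $P^\perp\fB P^\perp$ (empty if $P=I$). For $z\notin\sigma_P(T)$ the \emph{Schur complement} of $zI-T$ is
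\[
S_{T,P}(z):=zP-PTP-PTP^\perp\left(zP^\perp-P^\perp TP^\perp\right)^{-1}P^\perp TP\in P\fB P.
\]
For a bounded positive trace $\tau$ on $P\fB P$, the logarithm of the Fuglede--Kadison determinant \cite{FK} of $X\in P\fB P$ is
\[
L_\tau(X):=\inf_{t>0}\tau(\log(|X|+tP))\in[-\infty,\infty).
\]

\begin{defn}
We say that $T$ satisfies the \emph{determinant condition} in $\fB$ if the following holds. Let $P\in\fB$ be a non-zero projection, let $\tau$ be a tracial state on $P\fB P$, and let $D$ be a connected open subset of $\C\setminus(\sigma_P(T)\cup\{0\})$ that is not contained in $\sigma(T)$. Then there is a harmonic function $h$ on $D$ such that
\[
h(z)\leq L_\tau(S_{T,P}(z))\quad\mbox{for all }z\in D,\mbox{ with equality if }z\notin\sigma(T).
\]
\end{defn}

\begin{thm}
\label{main}
Let $\fA$ be a unital AF C$^*$-algebra and let $T\in\fA$. Then the following are equivalent:
\begin{enumerate}
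\item $T$ is a norm limit of nilpotent operators from $\fA$.
\item $T$ is a norm limit of quasinilpotent operators from $\fA$.
\item In every non-zero quotient of $\fA$, the image of $T$ has connected spectrum containing zero and satisfies the determinant condition.
\end{enumerate}
\end{thm}

The non-unital case follows, since a nilpotent operator in the unitization of $\fA$ lies in $\fA$. For $P=I$ the determinant condition says that $L_\tau(zI-T)\geq\log|z|$, with equality off the spectrum. The other projections test $T$ against unbounded traces. They cannot be omitted, even for normal operators in a C$^*$-algebra with one non-trivial ideal (Example \ref{example}).

Section \ref{sec:GENERAL} will show that condition (3) is necessary in every unital C$^*$-algebra. Section \ref{sec:MATRIX} will collect the results we need about matrices. Section \ref{sec:AF} will prove Theorem \ref{main}. The main difficulty is that the eigenvalues of a matrix approximant of $T$ may have multiplicities of many different orders of magnitude. Each order of magnitude defines a trace on a corner of a quotient, and the determinant condition for that trace lets us treat its eigenvalues by borrowing from the more numerous ones. Section \ref{sec:NORMAL} will specialize to normal operators. In particular, it will describe the self-adjoint limits of nilpotent operators in every AF C$^*$-algebra.

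Several ideas are taken from earlier work. Approximating normal matrices by weighted shifts goes back to Berg \cite{Be} and Herrero \cite{He1}, and holomorphic functions of such approximants appear in \cite{Sk1}. The potential theory of determinants is Brown's \cite{Br}. Regularizing a determinant by random noise is an idea of \'Sniady \cite{Sn}. We will also use theorems of Lin, Poletsky, and Apostol, which are stated where they are needed. See \cite{Ra} for subharmonic functions.

\begin{nota}
We will use the following notation.
\begin{itemize}
\item $Nil(\fA)$ - the nilpotent operators in $\fA$. For a matrix $W$, $dist(W,Nil)$ is the distance to the nilpotent matrices of the same size.
\item $W^{\oplus k}$ - the direct sum of $k$ copies of $W$.
\item $\Tr u(W)$ - the sum of the values of a function $u$ at the eigenvalues of $W$, with algebraic multiplicity.
\item $\sigma_\rho(W)$ - the open set $\sigma(W)\cup\{z : \|(z-W)^{-1}\|>1/\rho\}$. It is the union of the spectra of the matrices $W+E$ with $\|E\|<\rho$.
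\item $\sigma_e(T)$ - the essential spectrum of a Hilbert space operator $T$.
\end{itemize}
\end{nota}

\section{General C$^*$-Algebras}
\label{sec:GENERAL}

In this section we will prove the necessity of condition (3) in Theorem \ref{main}. By block Gaussian elimination, for $z\notin\sigma_P(T)$ the operator $z-T$ is invertible if and only if $S_{T,P}(z)$ is, and then $S_{T,P}(z)^{-1}=P(z-T)^{-1}P$. For matrices,
\begin{equation}
\label{schur}
\det(z-T)=\det\left(zP^\perp-P^\perp TP^\perp\right)\det S_{T,P}(z).
\end{equation}
The function $L_\tau$ is upper semicontinuous. On invertible operators it is continuous, turns products into sums, and satisfies $L_\tau(e^X)=\operatorname{Re}\tau(X)$ (see \cite{FK}). Hence $L_\tau$ is harmonic along every holomorphic family of invertible operators.

\begin{prop}
\label{necessary}
Let $\fB$ be a unital C$^*$-algebra and let $T\in\fB$ be a limit of quasinilpotent operators. Then $\sigma(T)$ is connected and contains zero, and $T$ satisfies the determinant condition.
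\end{prop}
\begin{proof}
The first claim is Lemma 1.3 in \cite{Sk1}. Let $T_k\to T$ with each $T_k$ quasinilpotent, and fix $P$, $\tau$, and $D$. Let $D_0$ be a connected open set that has compact closure in $D$ and is not contained in $\sigma(T)$. For large $k$ the function $S_{T_k,P}$ is defined on $D_0$, and it converges uniformly there to $S_{T,P}$. Its values are invertible, since $0\notin D$.

Thus the functions $h_k:=L_\tau\circ S_{T_k,P}$ are harmonic on $D_0$ and uniformly bounded above. They converge to $L_\tau\circ S_{T,P}$ on $D_0\setminus\sigma(T)$. By Harnack's theorem a subsequence converges locally uniformly to a harmonic function $h$ on $D_0$. Upper semicontinuity gives $h\leq L_\tau\circ S_{T,P}$. As $h$ is determined by its values on the open set $D_0\setminus\sigma(T)$, the functions obtained from an exhaustion of $D$ fit together.
\end{proof}

The case $P=I$ has an explicit form.

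\begin{lem}
\label{bounded}
Suppose $T$ satisfies the determinant condition in $\fB$, and let $\tau$ be a tracial state on $\fB$. Then $L_\tau(z-T)\geq\log|z|$ for all $z\neq0$, with equality if $z\notin\sigma(T)$.
\end{lem}
\begin{proof}
Take $P=I$ and $D=\C\setminus\{0\}$. The function $h(1/w)+\log|w|$ is harmonic for $w\neq0$ and tends to zero as $w\to0$, so it extends to a harmonic function on $\C$. Since $h(z)\leq\log\|z-T\|$, it is at most $C+\log|w|$ for large $w$. Hence it is identically zero.
\end{proof}

\section{Matrix Algebras}
\label{sec:MATRIX}

In this section we will develop the finite dimensional tools. We will often use the following observation: if each diagonal block of a block upper triangular matrix is within $\epsilon$ of a nilpotent matrix, then so is the whole matrix. Our first lemma uses multiplicity to replace a matrix by a normal one.

\begin{lem}
\label{latin}
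Let $W$ be a $d\times d$ matrix, let $D_W$ be the diagonal matrix of its eigenvalues, and let $R$ be a multiple of $d$. Then $W^{\oplus R}$ is unitarily equivalent to an $R\times R$ block upper triangular matrix whose diagonal blocks all equal $D_W$.
\end{lem}
\begin{proof}
It suffices to treat $R=d$. Index the eigenvalues as $\lambda_s$ with $s\in\mathbb{Z}/d\mathbb{Z}$. By Schur's theorem, the $b$-th copy of $W$ is upper triangular in an orthonormal basis $e_{b,1},\ldots,e_{b,d}$, with diagonal $\lambda_{b+1},\ldots,\lambda_{b+d}$. The subspaces $\operatorname{span}\{e_{1,t},\ldots,e_{d,t}\}$, for $t=1,\ldots,d$, put $W^{\oplus d}$ in block upper triangular form. The $t$-th diagonal block is $diag(\lambda_{1+t},\ldots,\lambda_{d+t})$, which is a permutation of $D_W$.
\end{proof}

Let $\Omega\subseteq\C$ be a bounded, connected, open set containing zero. A \emph{disk in $\Omega$} is a function $f$ that is holomorphic near the closed unit disk and maps it into $\Omega$. Let $m$ be normalized arc length on the unit circle.

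\begin{lem}
\label{disks}
Let $f$ be a disk in $\Omega$ with $f(0)=0$. There are normal matrices $N_k$ with spectra in the image of the closed unit disk such that $dist(N_k,Nil)\to0$ and the eigenvalue distributions of $N_k$ converge weakly to $f_*m$.
\end{lem}
\begin{proof}
Let $J_k$ be the nilpotent weighted shift whose weights are $\frac1k,\frac2k,\ldots,1$, then $k^2$ ones, then $1,\ldots,\frac2k,\frac1k$. We have $\|J_k^*J_k-J_kJ_k^*\|\leq2/k$. Lin's theorem \cite{Li} says that a matrix contraction with small self-commutator is close to a normal one, uniformly in the dimension. So there are normal contractions $V_k$ with $\|V_k-J_k\|\to0$.

The matrix $J_k$ has size greater than $k^2$ and differs from a cyclic shift by a matrix of rank $O(k)$. Hence the normalized $^*$-moments of $J_k$, and so of $V_k$, converge to those of $m$. Put $N_k:=f(V_k)$. Then $f(J_k)$ is nilpotent and $\|N_k-f(J_k)\|\to0$.
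\end{proof}

\begin{lem}
\label{absorb}
Let $Z$ be a matrix with $\sigma(Z)\subseteq\Omega$ and let $\epsilon>0$. There is a normal matrix $N$ with $\sigma(N)\subseteq\Omega$ and $dist(Z\oplus N,Nil)<\epsilon$.
\end{lem}
\begin{proof}
First let $Z=z$ be a scalar. Let $p$ be a holomorphic covering map from the open unit disk onto $\Omega$ with $p(0)=0$, and choose $\zeta_0$ with $p(\zeta_0)=z$. Apply Lemma \ref{disks} to $f(\zeta):=p(\zeta_0\zeta)$. Since $z$ is in the support of $f_*m$, the matrices $N_k$ have eigenvalues converging to $z$. For large $k$, deleting such an eigenvalue from $N_k$ gives $N$.

Direct sums now give the result for diagonal $Z$ and every $\epsilon$. It follows for diagonalizable $Z$, because the similarity is fixed before the precision is chosen. Finally, the diagonalizable matrices are dense.
\end{proof}

For the rest of the section fix $\epsilon>0$. The \emph{cell} of a point $a$ of the lattice $\epsilon(\mathbb{Z}+\mathrm{i}\mathbb{Z})$ is $a+(-\frac\epsilon2,\frac\epsilon2]+\mathrm{i}(-\frac\epsilon2,\frac\epsilon2]$. Two distinct lattice points are \emph{neighbours} if their distance is at most $\sqrt2\epsilon$. Let $F(\Omega)$ be the set of lattice points whose cells meet $\Omega$. It is a finite connected graph containing $0$.

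For a matrix $W$, let $\kappa(W)$ be the function that assigns to $a$ the number of eigenvalues of $W$ in the cell of $a$. For a finitely supported function $v$ from the lattice to $\{0,1,2,\ldots\}$, let $N_v$ be the diagonal matrix in which each $a$ occurs $v(a)$ times. We call $v$ \emph{good} if $dist(N_v,Nil)<2\epsilon$. Sums of good functions are good, and the indicator function of $\{0\}$ is good. Let $G(F)$ be the convex cone generated by the good functions supported on $F$.

The next lemma describes the dual of this cone. It rests on Poletsky's theorem (\cite{Po}; see also \cite{BS}): if $\psi$ is bounded and upper semicontinuous on $\Omega$, then
\[
u_\psi(z):=\inf\left\{\int\psi\circ f\,dm \;:\; f\mbox{ is a disk in }\Omega,\ f(0)=z\right\}
\]
is subharmonic on $\Omega$. Constant disks show that $u_\psi\leq\psi$.

\begin{lem}
\label{dual}
Let $F=F(\Omega)$, and let $\varphi:F\to\mathbb{R}$ satisfy $\sum_a\varphi(a)y(a)\geq0$ for all $y\in G(F)$. Then there is a bounded subharmonic function $u$ on $\Omega$ such that $u(0)=0$ and $u(z)\leq\varphi(a)$ whenever $z\in\Omega$ lies in the cell of $a$.
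\end{lem}
\begin{proof}
The function $\psi(z):=\min\{\varphi(a) : a\in F,\ |a-z|<\epsilon\}$ is bounded and upper semicontinuous on $\Omega$, and it is at most $\varphi(a)$ on the cell of $a$. Let $f$ be a disk in $\Omega$ with $f(0)=0$, and take $N_k$ from Lemma \ref{disks}. Move each eigenvalue $\lambda$ of $N_k$ to a lattice point that attains the minimum defining $\psi(\lambda)$. For large $k$ the result is $N_v$ for a good $v$, so $\Tr\psi(N_k)\geq0$. Upper semicontinuity and weak convergence give $\int\psi\circ f\,dm\geq0$. Hence $u_\psi(0)\geq0$, and we may take $u:=u_\psi-u_\psi(0)$.
\end{proof}

We now show how to correct small errors in the eigenvalue counts when the counts have several orders of magnitude.

\begin{lem}
\label{matching}
Let $F_1\subseteq\cdots\subseteq F_r$ be finite connected sets of lattice points with $0\in F_1$. Put $F_0:=\emptyset$ and $F_l':=F_l\setminus F_{l-1}$. For every $c>0$ there is a $\theta>0$ with the following property.

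Let $M_1(n),\ldots,M_r(n)$ tend to infinity with $M_{l+1}(n)/M_l(n)\to0$. Let $D_n$ be diagonal matrices with $\kappa(D_n)$ supported on $F_r$. Suppose there are functions $x_l$ on $F_l'$ and $y_l\in G(F_l)$ such that, for all $l$ and all $a\in F_l'$,
\[
\frac{\kappa(D_n)(a)}{M_l(n)}\to x_l(a),\qquad x_l(a)\geq c,\qquad|x_l(a)-y_l(a)|\leq\theta.
\]
Then $dist(D_n,Nil)<5\epsilon$ for all large $n$.
\end{lem}
\begin{proof}
Let $p:=|F_r|$, $\theta':=c/(32p)$, and $\theta:=\theta'/(p+1)$. Rescale $y_1$ so that it has the same sum as $x_1$. This changes each of its values by at most $p\theta$, so $|x_l-y_l|\leq\theta'$ on $F_l'$ for every $l$.

Write each $y_l$ as a positive combination of good functions supported on $F_l$. Multiply the coefficients by $M_l(n)$, round them to integers, and add over $l$. Then decrease the coefficients coming from $y_1$ by $o(M_1(n))$ and add $o(M_1(n))$ copies of the indicator function of $\{0\}$. In this way we obtain good functions $g_n$ that have the same sum as $v_n:=\kappa(D_n)$ and satisfy $g_n(a)/M_l(n)\to y_l(a)$ for $a\in F_l'$.

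Choose a spanning tree of $F_r$, rooted at $0$, that restricts to a spanning tree of each $F_l$. We turn $v_n$ into $g_n$ by moving eigenvalues along edges. The net number sent from $a$ to its parent is the sum of $v_n-g_n$ over $a$ and its descendants. If $a\notin F_{l-1}$, then none of these points lies in $F_{l-1}$. So for large $n$ this number has modulus at most $2p\theta'M_l(n)$.

A point $a\in F_l'$ lies on at most eight edges, and this bound applies to each of them. So $a$ has to supply at most $16p\theta'M_l(n)=cM_l(n)/2$ eigenvalues, which is less than $v_n(a)$. Hence no eigenvalue has to move twice. Up to a permutation, $D_n$ is therefore within $\epsilon/\sqrt2+\sqrt2\epsilon<3\epsilon$ of $N_{g_n}$.
\end{proof}

Determinants are only upper semicontinuous. The last lemma of this section supplies a lower bound that does not depend on the dimension.

\begin{lem}
\label{noise}
Let $\tau$ be a faithful positive trace on a finite dimensional C$^*$-algebra, let $X$ be an element, and let $U$ be a Haar distributed unitary. Let $\delta,t>0$ and $s:=\tau(\chi_{[0,t]}(|X|))$. Then, with $0\log0=0$,
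\[
\mathbb{E}\,L_\tau(X-\delta U)\geq\tau\left(\chi_{(t,\infty)}(|X|)\log|X|\right)+s(\log\delta-1)+\frac s2\log\frac{s}{\tau(I)}.
\]
\end{lem}
\begin{proof}
By the convexity of $s\log s$, it suffices to treat the usual trace on the $d\times d$ matrices. By the invariance of Haar measure we may assume $X=X_1\oplus X_2$ is diagonal, where the $s\times s$ block $X_2$ contains the singular values that are at most $t$. The expectation is also unchanged if $X$ is replaced by $\zeta X_1\oplus\xi X_2$ with $|\zeta|=|\xi|=1$.

Average $\log|\det((\zeta X_1\oplus\xi X_2)-\delta U)|$ over $\zeta$ and $\xi$, and use Jensen's formula twice. The average is at least the logarithm of the modulus of the coefficient of $\zeta^{d-s}\xi^0$. That modulus is $\delta^s|\det X_1||\det U_0|$, where $U_0$ is the lower right $s\times s$ corner of $U$.

It remains to estimate $\det U_0$. Let $A$ be a $d\times s$ matrix of independent standard complex Gaussian variables, and let $A_0$ consist of its last $s$ rows. The Gram--Schmidt process gives $A=VR$, where $V$ is distributed as $s$ columns of $U$. By Hadamard's inequality, $\mathbb{E}\log|\det R|^2\leq s\log d$. Also $|\det A_0|^2$ is a product of Gamma variables with parameters $1,\ldots,s$, and the $i$-th has expected logarithm at least $\log i-1$. Therefore
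\[
\mathbb{E}\log|\det U_0|^2\geq\log(s!)-s-s\log d\geq s\log(s/d)-2s.\qedhere
\]
\end{proof}

\section{AF C$^*$-Algebras}
\label{sec:AF}

In this section we will prove Theorem \ref{main}. Clearly (1) implies (2). Proposition \ref{necessary}, applied in each quotient, shows that (2) implies (3). For the remainder of the section suppose that $T$ satisfies (3) and that $dist(T,Nil(\fA))>9\epsilon$ for some $\epsilon>0$. We will derive a contradiction. Cells and good functions will refer to this $\epsilon$.

\begin{cons}
Write $\fA=\overline{\bigcup_n\fA_n}$, where the $\fA_n$ are increasing finite dimensional C$^*$-subalgebras containing $I$. Choose $T_n\in\fA_n$ with $T_n\to T$ and $\|T_n-T\|<\epsilon$. Each $\fA_n$ has an irreducible representation $\pi_n$ such that
\begin{equation}
\label{far}
dist(\pi_n(T_n),Nil)>8\epsilon.
\end{equation}
Fix a free ultrafilter $\omega$ on $\mathbb{N}$, and let $\cH$ be the ultraproduct of the spaces of the $\pi_n$. The $\pi_n$ define a unital representation $\pi$ of $\fA$ on $\cH$.

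The space $\cH$ is infinite dimensional. Otherwise $\pi(T)$ would be a matrix with connected spectrum containing zero, and so nilpotent. It would also be the limit of $\pi_n(T_n)$ along $\omega$, contrary to \eqref{far}. Put
\[
O:=\{z\in\C : dist(z,\sigma_e(\pi(T)))<\epsilon/2\}.
\]
\end{cons}

We first deal with eigenvalues of bounded multiplicity, using the following case of a known theorem.

\begin{thm}[\cite{Ap}; Theorem 3.48 in \cite{He1}]
\label{apostol}
Let $A$ be an operator on a separable, infinite dimensional Hilbert space. Suppose that no isolated point of $\sigma(A)$ has a Riesz idempotent of finite rank. For every $\epsilon>0$ there is a compact operator $K$ with $\|K\|<\epsilon$ such that $z-(A+K)$ is injective or surjective whenever $z-A$ is semi-Fredholm.
\end{thm}

\begin{lem}
\label{finiterank}
There are a finite rank operator $K$ on $\cH$ and an index $j$ such that $\|K\|<\epsilon$, $\|T-T_j\|<\epsilon/4$, and $\sigma(\pi(T_j)+K)\subseteq O$.
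\end{lem}
\begin{proof}
Choose a separable, infinite dimensional subspace $\cH_1$ that reduces $\pi(\fA)$ and contains the range of every compact operator in $\pi(\fA)$. The representation on $\cH_1^\perp$ annihilates these compact operators. So the spectrum of $\pi(T)$ on $\cH_1^\perp$ lies in $\sigma_e(\pi(T))$.

The restriction $A$ of $\pi(T)$ to $\cH_1$ has connected spectrum, so Theorem \ref{apostol} applies to it. The invertible operators are dense in $\fA$, so $z-A$ has index zero whenever it is Fredholm. Hence there is a compact $K$ with $\|K\|<\epsilon$ and $\sigma(\pi(T)+K)\subseteq\sigma_e(\pi(T))$. By the semicontinuity of the spectrum, we may replace $K$ by a finite rank approximant and $T$ by $T_j$ for large $j$.
\end{proof}

\begin{cons}
\label{levels}
Fix $K$ and $j$ as above. Let $X_i$ be the components of $T_j$ in the simple summands of $\fA_j$. For $n\geq j$, let $m_i(n)$ be the multiplicity of the $i$-th summand in $\pi_n|_{\fA_j}$.

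Partition the indices with $\lim_\omega m_i=\infty$ into \emph{levels} $\Lambda_1,\ldots,\Lambda_r$, as follows. The limit $\lim_\omega m_{i'}/m_i$ is finite and non-zero if $i$ and $i'$ are in the same level, and it is zero if $i'$ is in a later level than $i$. Define
\[
M_l(n):=\sum_{i\in\Lambda_l}m_i(n),\qquad w_i:=\lim_\omega\frac{m_i}{M_l}>0\quad(i\in\Lambda_l),
\]
\[
Y_l:=\bigoplus_{i\in\Lambda_1\cup\cdots\cup\Lambda_l}X_i,\qquad\Omega_l:=\sigma_\epsilon(Y_l),\qquad F_l:=F(\Omega_l).
\]
Put $\Omega_0:=\emptyset$, $F_0:=\emptyset$, and $F_l':=F_l\setminus F_{l-1}$.

Fix a level $l$. For $k\geq j$, give each simple summand of $\fA_k$ a \emph{weight} in $[0,\infty]$, namely the limit along $\omega$ of its multiplicity in $\pi_n$ divided by $M_l(n)$. Let $\fJ_k$ be the sum of the summands of weight zero. Multiplicities are additive, so $\fJ_{k+1}\cap\fA_k=\fJ_k$. Hence $\overline{\bigcup_k\fJ_k}$ is an ideal of $\fA$, and the quotient $\fB_l$ contains each $\fA_k/\fJ_k$. The image of $T_j$ in $\fA_j/\fJ_j$ is $Y_l$.

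Let $P_l\in\fB_l$ be the unit of the summands indexed by $\Lambda_l$. Every summand of $\fA_k/\fJ_k$ in which $P_l$ is non-zero has finite, positive weight. Assigning these weights to minimal projections gives compatible traces on the algebras $P_l(\fA_k/\fJ_k)P_l$. They extend to a non-zero bounded positive trace $\tau_l$ on $P_l\fB_lP_l$.
\end{cons}

\begin{lem}
\label{connected}
Each $\Omega_l$ is connected, $0\in\sigma_{\epsilon/4}(Y_l)$, and $O\subseteq\Omega_r$.
\end{lem}
\begin{proof}
In $\fB_l$, the spectra of the operators $Y_l+s(T-Y_l)$, $0\leq s\leq1$, lie in $\sigma_{\epsilon/4}(Y_l)$. In particular this set contains zero. By the continuity of eigenvalues, every component of $\Omega_l$ contains an eigenvalue of $Y_l$. By the continuity of Riesz idempotents in $s$, every component then meets the spectrum of $T$ in $\fB_l$. That spectrum is connected, so $\Omega_l$ is connected.

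Modulo the compact operators, $\pi(\fA_j)$ is the sum of the summands indexed by $\Lambda_1\cup\cdots\cup\Lambda_r$. Thus $\sigma_e(\pi(T))\subseteq\sigma_{\epsilon/4}(Y_r)$, and so $O\subseteq\Omega_r$.
\end{proof}

A \emph{mixture of level $l$ and radius $\rho$} is a finite family of numbers $c_b>0$ and matrices $W_b$, together with integers $\alpha_{ib}\geq0$, such that
\[
\Big\|W_b-\bigoplus_{i\in\Lambda_1\cup\cdots\cup\Lambda_l}X_i^{\oplus\alpha_{ib}}\Big\|<\rho\qquad\mbox{and}\qquad\sum_bc_b\alpha_{ib}=w_i\quad\mbox{for all }i\in\Lambda_l.
\]
No restriction is placed on the number of copies taken from earlier levels. Convex combinations of mixtures are mixtures, and $\sigma(W_b)\subseteq\Omega_l$ if $\rho\leq\epsilon$. The next lemma is the only place where the determinant condition is used.

\begin{lem}
\label{key}
Let $u$ be a bounded subharmonic function on $\Omega_l$ that vanishes at $0$ and on $\Omega_{l-1}$. For every $\gamma>0$ there is a mixture of level $l$ and radius $\epsilon/2$ with $\sum_bc_b\Tr u(W_b)>-\gamma$.
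\end{lem}
\begin{proof}
Let $C$ and $C'$ be the closures of $\sigma_{\epsilon/2}(Y_l)$ and $\sigma_{\epsilon/2}(Y_{l-1})$, with $C':=\emptyset$ if $l=1$. Convolve $u$ with a smooth radial probability density supported in $\{|\zeta|\leq\epsilon/8\}$. The result $\tilde u$ is smooth and subharmonic near $C$, vanishes near $C'$, and satisfies $\tilde u(0)\geq0$. If $l>1$, then $0\in C'$ by Lemma \ref{connected}, so $\tilde u(0)=0$. Choose $v\in C_c^\infty(\C)$ that equals $\tilde u-\tilde u(0)$ near $C$. Then $v(0)=0$, the support of $v$ misses $C'$, and $\Delta v\geq0$ on $C$.

Since $\Tr\tilde u(W)$ is an average of the numbers $\Tr u(W+\zeta)$, it suffices to find a mixture of radius $3\epsilon/8$ with $\sum_bc_b\Tr v(W_b)>-\gamma$. We work in $\fB_l$ and write $P=P_l$, $\tau=\tau_l$, $S=S_{T,P}$, and $S_k=S_{T_k,P}$.

Take $k$ so large that $\|T_k-T_j\|<\epsilon/4$. Let $\delta:=\epsilon/8$, and let $U$ be a Haar distributed unitary in $P(\fA_k/\fJ_k)P$. Let $W_b$ be the components of $T_k+\delta U$ in those summands of $\fA_k/\fJ_k$ where $P\neq0$, and let $c_b$ be the weights of these summands. By the additivity of multiplicities, this is a mixture of level $l$ and radius $3\epsilon/8$.

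The compressions of $T$ and $T_k$ to $P^\perp$ are within $\epsilon/4$ of $Y_{l-1}$. Hence $S$ and $S_k$ are defined off $C'$, and $S_k\to S$ uniformly on the support of $v$. Green's formula gives
\[
2\pi\Tr v(W_b)=\int\Delta v(z)\log|\det(z-W_b)|\,dA(z),
\]
where $dA$ is area measure. The first factor in \eqref{schur} has no zeros off $C'$, so it contributes nothing to this integral. Therefore
\begin{equation}
\label{green}
2\pi\,\mathbb{E}\sum_bc_b\Tr v(W_b)=\int\Delta v(z)\,\mathbb{E}\,L_\tau(S_k(z)-\delta U)\,dA(z).
\end{equation}

We let $k\to\infty$, treating two regions separately. If $z\notin C$ and $|\zeta|\leq1$, then $z-T_k-\zeta\delta U$ has an inverse of norm at most $8/\epsilon$. So $L_\tau(S_k(z)-\zeta\delta U)$ is harmonic in $\zeta$, and the expectation in \eqref{green} equals $L_\tau(S_k(z))$. On this part of the support of $v$, it converges boundedly to $L_\tau(S(z))$.

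Now let $z\in C\setminus C'$. Lemma \ref{noise} with large $t$ bounds the expectation below by $\tau(P)(\log\delta-1)$. We claim that
\[
\liminf_{k\to\infty}\mathbb{E}\,L_\tau(S_k(z)-\delta U)\geq L_\tau(S(z)).
\]
We may assume the right side is finite. Then the distribution $\nu$ of $|S(z)|$ under $\tau$ has no atom at $0$. The distributions of $|S_k(z)|$ converge weakly to $\nu$. So if $t\in(0,1)$ is not an atom of $\nu$ and $s:=\nu([0,t])$, Lemma \ref{noise} shows that the left side is at least
\[
L_\tau(S(z))+s(\log\delta-1)+\frac s2\log\frac s{\tau(P)}.
\]
Letting $t\to0$ proves the claim.

Since $\Delta v\geq0$ on $C$, Fatou's lemma shows that the lower limit of \eqref{green} is at least
\[
J:=\int\Delta v(z)\,L_\tau(S(z))\,dA(z).
\]
It now suffices to prove that $J\geq0$, since a large $k$ and a suitable value of $U$ then give the required mixture.

If $l=1$, then $P=I$. By Lemma \ref{bounded}, $L_\tau(S(z))=\tau(I)\log|z|+g(z)$, where $g\geq0$ vanishes off $\sigma(T)\subseteq C$. Hence $J\geq2\pi\tau(I)v(0)=0$.

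If $l>1$, let $D$ be one of the finitely many components of $\C\setminus C'$ that meet the support of $v$. We first show that $D\not\subseteq\sigma(T)$. Otherwise $D\subseteq C$, so $D$ is bounded and $v$ is subharmonic on $D$. As $v$ vanishes near $\partial D$, the strong maximum principle gives $v=0$ on $D$, a contradiction.

So the determinant condition applies to $D$. It gives $L_\tau\circ S=h+g$ on $D$, where $h$ is harmonic and $g\geq0$ vanishes off $C$. Since $v|_D$ has compact support in $D$, we have $\int_Dh\,\Delta v\,dA=0$. Also $\int_Dg\,\Delta v\,dA\geq0$. Summing over $D$ gives $J\geq0$.
\end{proof}

Next we place a definite number of eigenvalues in every cell of $F_l'$ without losing the inequality of Lemma \ref{key}. The \emph{count} of a mixture is the function $\sum_bc_b\kappa(W_b)$.

\begin{lem}
\label{fill}
There is a $c>0$ with the following property. For every mixture $(c_b,W_b)$ of level $l$ and radius $\epsilon/2$, there is a mixture of level $l$ and radius $\epsilon$ whose count $x$ satisfies $x\geq c$ on $F_l'$ and
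\[
\sum_{a\in F_l}\varphi(a)x(a)\geq\sum_bc_b\Tr u(W_b)
\]
whenever $u$ is subharmonic on $\Omega_l$ and $u\leq\varphi(a)$ on the cell of each $a\in F_l$.
\end{lem}
\begin{proof}
We may assume $F_l'\neq\emptyset$. For each $a\in F_l'$, choose $i(a)\in\Lambda_l$ and $E_a$ with $\|E_a\|<\epsilon$ such that $X_{i(a)}+E_a$ has an eigenvalue in the interior of the cell of $a$. Surround this eigenvalue by a circle $\Gamma_a$ inside the cell that misses the spectra of $X_{i(a)}+E_a$ and of all the $X_i$. Let $B$ bound the resolvents of these matrices on $\Gamma_a$, for all $a$. Choose $\rho>0$ such that
\[
4\rho\epsilon B<1\qquad\mbox{and}\qquad\max\{\epsilon/2,\ \max_a\|E_a\|\}+2\rho\epsilon<\epsilon.
\]
Let $\lambda$ be harmonic measure at $0$ for the $\rho$-neighbourhood of $[0,1]$ in $\C$. Then $c_0:=\lambda(\{|\zeta-1|<2\rho\})>0$. None of these choices depends on the mixture.

Obtain $W_b^a$ from $\bigoplus_iX_i^{\oplus\alpha_{ib}}$ by adding $E_a$ to every copy of $X_{i(a)}$, and put
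\[
W_b^a(\zeta):=W_b+\zeta(W_b^a-W_b).
\]
For $\zeta$ within $\rho$ of $[0,1]$, the family $(c_b,W_b^a(\zeta))_b$ is a mixture of radius $\epsilon$. Let $x$ be the average of the counts of these mixtures, with $\zeta$ distributed according to $\lambda$ and $a$ uniform on $F_l'$. Only finitely many counts occur, so $x$ is itself the count of a mixture.

If $|\zeta-1|<2\rho$, then $\|W_b^a(\zeta)-W_b^a\|<1/B$. So the two matrices have the same number of eigenvalues inside $\Gamma_a$, and this number is at least $\alpha_{i(a)b}$. Hence $x(a)\geq c_0w_{i(a)}/|F_l'|$, which determines $c$.

Finally, $\zeta\mapsto\Tr u(W_b^a(\zeta))$ is subharmonic. Indeed, near any finite set, $u$ is the sum of a logarithmic potential and the real part of a holomorphic function, and the assertion is clear for each of these. So its average under $\lambda$ is at least $\Tr u(W_b)$, and the inequality follows.
\end{proof}

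\begin{prop}
\label{onelevel}
Let $c$ be as in Lemma \ref{fill}. For every $\theta>0$ there are a mixture of level $l$ and radius $\epsilon$, with count $x_l$, and an element $y_l\in G(F_l)$ such that $x_l\geq c$ and $|x_l-y_l|\leq\theta$ on $F_l'$.
\end{prop}
\begin{proof}
Let $\mathcal{X}$ be the set of counts of mixtures of level $l$ and radius $\epsilon$ that are at least $c$ on $F_l'$. This set is convex. It is non-empty, by Lemma \ref{fill} applied to the mixture $(w_i,X_i)_{i\in\Lambda_l}$.

Suppose the proposition fails. Then the restrictions of $\mathcal{X}$ and of the cone $G(F_l)$ to $F_l'$ are a positive distance apart. Separating them gives a $\gamma>0$ and a function $\varphi:F_l\to\mathbb{R}$, vanishing on $F_{l-1}$, such that
\[
\sum_a\varphi(a)y(a)\geq0\quad(y\in G(F_l))\qquad\mbox{and}\qquad\sum_a\varphi(a)x(a)\leq-\gamma\quad(x\in\mathcal{X}).
\]
Let $u$ be the function on $\Omega_l$ given by Lemma \ref{dual}. If $l>1$, then $u\leq0=u(0)$ on the connected open set $\Omega_{l-1}$, so $u$ vanishes there. Lemmas \ref{key} and \ref{fill} now give an $x\in\mathcal{X}$ with $\sum_a\varphi(a)x(a)>-\gamma$, a contradiction.
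\end{proof}

We can now put the levels together.

\begin{proof}[Proof of Theorem \ref{main}]
Represent $K$ by matrices $K_n$ of bounded rank with $\|K_n\|<\epsilon$. Consider the subspace generated under $\pi_n(\fA_j)$ by the ranges of $K_n$ and $K_n^*$, together with the ranges of the summands that have bounded multiplicity along $\omega$. It reduces $\pi_n(T_j)+K_n$, and its dimension is bounded along $\omega$. Thus, up to unitary equivalence,
\[
\pi_n(T_j)+K_n=Z_n\oplus\bigoplus_{i\in\Lambda_1\cup\cdots\cup\Lambda_r}X_i^{\oplus m_i'(n)}.
\]
Here $m_i-m_i'$ is bounded along $\omega$, and $Z_n$ converges along $\omega$ to a direct summand $Z$ of $\pi(T_j)+K$. By Lemmas \ref{finiterank} and \ref{connected}, $\sigma(Z)\subseteq\Omega_r$. Pass to a subsequence on which these bounds hold, $Z_n\to Z$, and the finitely many limits defining the levels and the $w_i$ are ordinary limits.

Let $c$ be the smallest of the constants from Lemma \ref{fill} over all levels, and take $\theta$ from Lemma \ref{matching}. For each $l$, choose a mixture $(c_{lb},W_{lb})_b$, with count $x_l$, and an element $y_l$ as in Proposition \ref{onelevel}. Let $R$ be a common multiple of the sizes of all the $W_{lb}$ and $X_i$.

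Choose multiples $t_{lb}(n)$ of $R$ with $t_{lb}(n)/M_l(n)\to c_{lb}$. We will form $t_{lb}(n)$ copies of $W_{lb}$ by perturbing copies of the $X_i$. For $i\in\Lambda_l$, the mixtures of earlier levels use no copies of $X_i$. The mixture of level $l$ uses $(w_i+o(1))M_l(n)$ copies, and those of later levels use $o(M_l(n))$ copies. So after decreasing each $t_{lb}(n)$ by $o(M_l(n))$, there are enough copies of $X_i$, and $o(M_l(n))$ of them are left over.

Write the number left over as $s_i(n)+e_i$, where $R$ divides $s_i(n)$ and $0\leq e_i<R$. On a further subsequence, $e_i$ does not depend on $n$. Put $Z':=Z\oplus\bigoplus_iX_i^{\oplus e_i}$, so that $\sigma(Z')\subseteq\Omega_r$. For large $n$, the matrix $\pi_n(T_n)$ is within $3\epsilon$ of a unitary conjugate of
\[
A_n:=Z'\oplus\bigoplus_{l,b}W_{lb}^{\oplus t_{lb}(n)}\oplus\bigoplus_iX_i^{\oplus s_i(n)}.
\]

By Lemma \ref{latin}, $A_n$ is unitarily equivalent to an $R\times R$ block upper triangular matrix with diagonal blocks $Z'\oplus D_n,D_n,\ldots,D_n$. Here $D_n$ is diagonal and
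\[
R\,\kappa(D_n)=\sum_{l,b}t_{lb}(n)\kappa(W_{lb})+\sum_is_i(n)\kappa(X_i).
\]
If $a\in F_l'$, then the matrices belonging to earlier levels have no eigenvalues in the cell of $a$. Hence $R\,\kappa(D_n)(a)/M_l(n)\to x_l(a)$. Lemma \ref{matching}, with $M_l/R$ in place of $M_l$, gives $dist(D_n,Nil)<5\epsilon$ for large $n$.

It remains to treat the first block. By Lemma \ref{absorb} there is a fixed normal matrix $N$ with $\sigma(N)\subseteq\Omega_r$ and $dist(Z'\oplus N,Nil)<\epsilon$. Since $\kappa(D_n)(a)\to\infty$ for every $a\in F_r$, for large $n$ we can split $D_n$ as $D_n'\oplus D_n''$ with $\kappa(D_n')=\kappa(N)$. Then $D_n'$ is within $\sqrt2\epsilon$ of a unitary conjugate of $N$, and Lemma \ref{matching} also applies to $D_n''$. So $dist(Z'\oplus D_n,Nil)<5\epsilon$ for large $n$.

Consequently $dist(A_n,Nil)<5\epsilon$, and so $dist(\pi_n(T_n),Nil)<8\epsilon$, for large $n$ in our subsequence. This contradicts \eqref{far}.
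\end{proof}

\begin{rem}
If $\fA$ is simple, then any two summands of $\fA_j$ have comparable multiplicities, so there is one level and $P_1=I$. In that case the proof shows that the determinant condition in Theorem \ref{main} may be replaced by the conclusion of Lemma \ref{bounded} for all tracial states.
\end{rem}

\section{Normal Operators}
\label{sec:NORMAL}

In this section we will restate Theorem \ref{main} for a normal operator $N\in\fA$, which is the case studied in \cite{Sk2}. Let $\tau:\fA_+\to[0,\infty]$ be a lower semicontinuous trace. Let $U_\tau$ be the set of $z\neq0$ for which there is a continuous $f\geq0$ with $f(z)>0$ and $\tau(f(N))<\infty$. The functional $f\mapsto\tau(f(N))$ defines a Radon measure $\mu_\tau$ on the open set $U_\tau$. The \emph{Riesz measure} of a subharmonic function $g$ is $\frac1{2\pi}\Delta g$.

Recall that a bounded trace on $P\fA P$ extends to a densely finite, lower semicontinuous trace on the ideal generated by $P$. It then extends to $\fA_+$ by taking the value $\infty$ off that ideal.

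\begin{lem}
\label{riesz}
Let $P\in\fA$ be a non-zero projection with $\tau(P)<\infty$, and let $D$ be an open set disjoint from $\sigma_P(N)\cup\{0\}$. Then $D\subseteq U_\tau$, and $L_\tau\circ S_{N,P}$ is subharmonic on $D$ with Riesz measure $\mu_\tau$.
\end{lem}
\begin{proof}
Modulo the ideal generated by $P$, the spectrum of $N$ misses $D$. So for $f\in C_c(D)$ the operator $f(N)$ lies in the Pedersen ideal of that ideal and has finite trace. This proves the first claim.

We now work in the semifinite von Neumann algebra determined by $\tau$ on that ideal. Let $D_0$ be an open disk with closure in $D$, let $Q$ be the spectral projection of $N$ for $D_0$, and fix $\lambda\notin\overline{D_0}$. Put $N_0:=NQ^\perp+\lambda Q$ and $N_1:=P^\perp NP^\perp+\lambda P$. Both have spectrum disjoint from $D_0$, and both differ from $N$ by operators with supports of finite trace.

The Fuglede--Kadison determinant is defined and multiplicative on perturbations of $I$ by such operators (see \cite{Br}). We again write $L_\tau$ for its logarithm. For $z\in D_0$, block Gaussian elimination gives
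\begin{align*}
L_\tau(S_{N,P}(z))-\tau(P)\log|z-\lambda|&=L_\tau\left((z-N_1)^{-1}(z-N)\right)\\
&=L_\tau\left((z-N_1)^{-1}(z-N_0)\right)+\int_{D_0}\log\left|\frac{z-w}{z-\lambda}\right|d\mu_\tau(w).
\end{align*}
The first term in the last line is harmonic on $D_0$, so the result follows.
\end{proof}

\begin{thm}
\label{normal}
Let $N$ be a normal operator in a unital AF C$^*$-algebra $\fA$. Then $N\in\overline{Nil(\fA)}$ if and only if the following conditions hold:
\begin{enumerate}
\item In every non-zero quotient of $\fA$, the spectrum of $N$ is connected and contains zero.
\item For every lower semicontinuous trace $\tau$ and every component $D$ of $U_\tau$ that is not contained in $\operatorname{supp}\mu_\tau$, there is a subharmonic function $g\geq0$ on $D$ that has Riesz measure $\mu_\tau$ and vanishes off $\operatorname{supp}\mu_\tau$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{main}, it suffices to show that (2) is equivalent to the determinant condition in all quotients.

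Assume (2), and let $P$, $\tau$, and $D$ be given in a quotient. Extend $\tau$ and pull it back to $\fA$. By Lemma \ref{riesz}, $D$ lies in a component of $U_\tau$. The support of $\mu_\tau$ lies in the spectrum of $N$ in the quotient, so (2) applies to this component. Then $h:=L_\tau\circ S_{N,P}-g$ is the required harmonic function.

Conversely, let $\tau$ and $D$ be as in (2). After passing to the quotient by $\{X:\tau(X^*X)=0\}$, we have $\operatorname{supp}\mu_\tau=\sigma(N)\cap U_\tau$. Let $\fJ$ be the ideal generated by the projections of finite trace. It contains every positive operator of finite trace, so the spectrum of $N$ modulo $\fJ$ misses $U_\tau$.

Let $D_0\not\subseteq\sigma(N)$ be a connected open set with compact closure in $D$. Let $P$ be the unit of $\fJ\cap\fA_k$, so $\tau(P)<\infty$ and $P^\perp\fA_kP^\perp$ embeds in $\fA/\fJ$. Since $dist(N,\fA_k)\to0$, the set $\sigma_P(N)$ misses $\overline{D_0}$ for large $k$. The determinant condition and Lemma \ref{riesz} then show that $g:=L_\tau\circ S_{N,P}-h$ has the required properties on $D_0$. (If $P=0$, take $g=0$.) Two such functions differ by a harmonic function that vanishes on an open set. So they fit together along an exhaustion of $D$.
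\end{proof}

The following consequence explains the contrast between parts (1) and (3) of Theorem \ref{known}.

\begin{cor}
Let $N$ be a normal operator in a unital AF C$^*$-algebra $\fA$ whose spectrum has area zero; for instance, let $N$ be self-adjoint. Then $N\in\overline{Nil(\fA)}$ if and only if $\tau(f(N))\in\{0,\infty\}$ for every lower semicontinuous trace $\tau$ and every non-negative $f\in C_c(\C\setminus\{0\})$.
\end{cor}
\begin{proof}
The stated condition says that $\mu_\tau=0$ for every $\tau$. This is equivalent to (2) in Theorem \ref{normal}, since any $g$ as in (2) vanishes almost everywhere.

The condition also implies (1). If (1) failed in a quotient, then the spectrum of $N$ there would have a non-empty clopen subset missing zero. The corresponding spectral projection is of the form $f(N)$. A tracial state on its corner extends to a trace with $\tau(f(N))=1$.
\end{proof}

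To conclude, we show that spectra and bounded traces do not suffice.

\begin{exam}
\label{example}
Let $\mathfrak{U}$ be the $2^\infty$-UHF C$^*$-algebra, and let $N_0\in\mathfrak{U}$ be as in part (2) of Theorem \ref{known}. Let $\mathcal{K}$ be the compact operators on $\ell_2$, let $E\in\mathcal{K}$ be a rank one projection, and put $\fA:=\mathfrak{U}\otimes(\mathcal{K}+\C I)$. For $|c|\leq2$ define
\[
N(c):=N_0\otimes(I-E)+(cI+N_0)\otimes E.
\]
The only non-zero proper quotient of $\fA$ is $\mathfrak{U}$, and the image of $N(c)$ there is $N_0$. The unique tracial state of $\fA$ factors through this quotient. So in every non-zero quotient, $N(c)$ has connected spectrum containing zero and satisfies the conclusion of Lemma \ref{bounded}. Nevertheless,
\[
N(c)\in\overline{Nil(\fA)}\quad\mbox{if and only if}\quad|c|\leq1.
\]

To see this, note that up to scaling only one unbounded trace has $\mu_\tau\neq0$, namely the one with $\tau(I\otimes E)=1$. For it, $U_\tau=\{|z|>1\}$, and $\mu_\tau$ is the restriction of the translate by $c$ of the spectral distribution $\nu$ of $N_0$. By Proposition \ref{necessary} and Lemma \ref{bounded} applied to $N_0$, the function
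\[
g(z):=\int\log|z-c-w|\,d\nu(w)-\log|z-c|
\]
is non-negative and vanishes for $|z-c|>1$. If $|c|\leq1$, it satisfies (2) in Theorem \ref{normal}. If $|c|>1$, any function satisfying (2) agrees with $g$ on $U_\tau\setminus\{c\}$, by the unique continuation of harmonic functions. It then has Riesz measure $\mu_\tau-\delta_c$, a contradiction.
\end{exam}

\end{document}
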